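\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\Gb}{\mathbf G}
\newcommand{\Pb}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\Oh}{\mathcal O}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[The thin domain limit]{A short proof of the thin domain limit\\ for the magnetic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification: 35P15, 35Q56, 35B40}

\begin{document}

\begin{abstract}
We consider the Neumann Laplacian with a uniform magnetic field in a thin planar tube. Helffer and Kachmar determined the behavior of its lowest eigenvalue in three regimes of the field, with a separate argument for each. We obtain all three from one explicit two-sided bound, valid for every field strength, and we correct a sign in the intermediate regime. The proof compares each Fourier coefficient with its smallest modulus across the tube, and needs no perturbation theory. We also recover the consequences for the Ginzburg-Landau functional, including the non-monotone transition to the normal state.
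\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Ginzburg-Landau model in a thin domain}~

Let $\Omega\subset\R^2$ be a bounded, simply connected domain with $C^2$ boundary and interior unit normal $\nu$. The superconducting sample is the tube
\[
\Omega_\ep=\{x\in\Omega~:~\dist(x,\partial\Omega)<\ep\}\,.
\]
For a material parameter $\kappa>0$ and an applied field $H\geq0$, its Ginzburg-Landau (GL) energy is
\begin{equation}\label{eq:GL}
\mathcal E_\ep(\psi,\Ab)=\int_{\Omega_\ep}\Big(|(\nabla-iH\Ab)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big)dx+H^2\int_\Omega|\curl(\Ab-\Fb)|^2dx\,.
\end{equation}
Here $\psi\in H^1(\Omega_\ep;\C)$, and $\Ab$ belongs to the space $H^1_{\rm div}(\Omega)$ of divergence free $H^1$ vector fields tangent to $\partial\Omega$. The field $\Fb$ is the element of that space with $\curl\Fb=1$. The critical points of $\mathcal E_\ep$ are the weak solutions of the GL equations.

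\subsection{Normal states}~

Critical points with $\psi\equiv0$ are called trivial, or normal. The existence of other critical points is governed by the lowest eigenvalue of the magnetic Neumann Laplacian,
\begin{equation}\label{eq:lambda}
\lambda(\ep,b)=\inf_{u\in H^1(\Omega_\ep)\setminus\{0\}}\frac{Q_b(u)}{\|u\|^2_{L^2(\Omega_\ep)}}\,,\qquad Q_b(u)=\int_{\Omega_\ep}|(\nabla-ib\Fb)u|^2dx\,.
\end{equation}
The following is \cite[Thm.~1.2]{HK}, except that $\ep_0$ no longer depends on $\kappa$.

\begin{thm}\label{thm:crit}
There is $\ep_0>0$, depending only on $\Omega$, with the following property. For $\ep\in(0,\ep_0]$, $\kappa>0$ and $H\geq0$, the functional $\mathcal E_\ep$ has a non-trivial critical point if and only if $\lambda(\ep,H)<\kappa^2$.
\end{thm}

\subsection{The magnetic Laplacian}~

Our main subject is the eigenvalue \eqref{eq:lambda}. Set
\[
L=\frac{|\partial\Omega|}2\,,\qquad \gamma_0=\frac{|\Omega|}{|\partial\Omega|}\,,\qquad K=\max_{\partial\Omega}|k|\,,
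\]
where $k$ is the curvature of $\partial\Omega$. Let $M:\R/2L\Z\to\partial\Omega$ be a counter-clockwise arc-length parameterization. We fix $\ep_*\in(0,\frac1{12K}]$ so small that
\begin{equation}\label{eq:Phi}
\Phi(s,t)=M(s)+t\nu(s)
\end{equation}
is a $C^1$ diffeomorphism from $(\R/2L\Z)\times[0,\ep_*]$ onto $\overline{\Omega_{\ep_*}}$. We will compare $\lambda(\ep,b)$ with
\begin{equation}\label{eq:m}
m=m(\ep,b):=\frac{(\ep b)^2}{12}+p\Big(b\gamma_0-\frac{\ep b}2\Big)\,,\qquad\text{where}\quad p(x)=\min_{n\in\Z}\Big(x-\frac{\pi n}L\Big)^2.
\end{equation}
The function $p$ takes its values in $[0,\frac{\pi^2}{4L^2}]$ and is Lipschitz with constant $\frac\pi L$.

\subsection{Main results}~

\begin{thm}\label{thm:bound}
For all $\ep\in(0,\ep_*]$ and all $b\geq0$,
\begin{equation}\label{eq:bound}
(1-6K\ep)\,\frac{m}{1+\ep^2m}\leq\lambda(\ep,b)\leq\frac m{1-6K\ep}\,.
\end{equation}
\end{thm}

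The two main results of Helffer and Kachmar, \cite[Thms.~1.3 and 1.4]{HK}, can be read off from \eqref{eq:bound}.

\begin{thm}\label{thm:extreme}
Given $N>0$, one can find $\ep_0,d_0,\delta_0>0$ such that, whenever $0<\ep\leq\ep_0$,
\begin{itemize}
\item[(A)] $\lambda(\ep,b)\geq N$ for $\ep b\geq d_0$\,;
\item[(B)] $|\lambda(\ep,b)-p(b\gamma_0)|\leq\frac1N$ for $0\leq\ep b\leq\delta_0$\,.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:inter}
Fix $a>0$ and $c\in\R$. Then $\lambda(\ep,\frac a\ep+c)=\mathfrak e_0+\Oh(\ep)$ as $\ep\to0_+$, where
\begin{equation}\label{eq:e0}
\mathfrak e_0=\mathfrak e_0(c,a,\ep):=\frac{a^2}{12}+\Big(\frac\pi L\Big)^2\min_{n\in\Z}\Big|n+\frac L\pi\Big(\gamma_0\Big(\frac a\ep+c\Big)-\frac a2\Big)\Big|^2.
\end{equation}
\end{thm}

\subsection{Remarks}

\begin{enumerate}
\item {\bf The sign of $\frac a2$.}\\
In \cite[(1.18)]{HK}, the term $-\frac a2$ of \eqref{eq:e0} is printed as $+\frac a2$. That sign has to be changed, as the unit disc shows. There $L=\pi$, $\gamma_0=\frac12$ and $\Fb=\frac12(-x_2,x_1)$. For an integer $n\geq1$, take $a=\frac12$, $c=0$ and $\ep=\frac1{4n+1}$, so that $b=2n+\frac12$. In polar coordinates,
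\[
|(\nabla-ib\Fb)e^{in\theta}|=\Big|\frac nr-\frac{br}2\Big|\,,
\]
and $\frac nr-\frac{br}2$ decreases from $\frac14$ to $-\frac14$ on $[1-\ep,1]$. Hence $\lambda(\ep,b)\leq\frac1{16}$. The printed formula would give the limit $\frac1{48}+\frac14$, whereas \eqref{eq:e0} gives $\frac1{48}$.

The discrepancy comes from \cite[(2.2)]{HK}, which has $-\gamma_0$ where \eqref{eq:f} below has $\gamma_0$. Our estimates for the transformed quadratic form hold for either sign, and with $-\gamma_0$ they return the printed formula. Theorem~\ref{thm:extreme} is not affected.

\item {\bf Comparison with the original proof.}\\
We keep from \cite{HK} the boundary coordinates, the Fourier decomposition and the plane wave trial state. For $\ep b$ of order one, the proof in \cite{HK} goes on to rescale the fiber operators, build a two-term quasi-mode, bound the second eigenvalue, apply the spectral theorem and exclude the large Fourier modes. Small and large values of $\ep b$ require two more arguments.

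All these steps are replaced here by Lemma~\ref{lem:1d}. It gives an inequality between norms, rather than their squares, in which the curvature term can be absorbed however large $b$ is. The lemma itself is a Poincar\'e inequality of a familiar type, and we claim no novelty for it. Sharp bounds for the first Sturm-Liouville eigenvalue under an integral constraint on the potential can be found in \cite{KV}.

\item {\bf Bounded fields.}\\
For an annulus and fixed $b$, Fournais and Persson Sundqvist \cite[Sec.~3]{FP} find the limit of the eigenvalue by bounding each fiber potential from below by its minimum. That loses the term $\frac{a^2}{12}$ when $b\sim\frac a\ep$. We take the minimum of the \emph{function} instead, and so retain the mean of the potential. General curves at fixed $b$ are considered by Colbois, L\'ena, Provenzano and Savo \cite[Apps.~A and C]{CLPS}.

\item {\bf One dimensional models.}\\
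Limits of the GL functional on thin rings were obtained by Rubinstein and Schatzman \cite{RS} for bounded fields, and by Shieh and Sternberg \cite{SS} for three dimensional rings in fields of order $\ep^{-1}$. For circular cylinders, a periodic term on a parabolic background, as in \eqref{eq:m}, is the classical description of the Little-Parks effect (see \cite{GrP}).
\end{enumerate}

\subsection{Concentration of the GL minimizers}~

We also recover \cite[Thm.~1.5]{HK}, with $\mathfrak e_0$ as in \eqref{eq:e0}.

\begin{thm}\label{thm:min}
Fix $\kappa,a>0$ and $c\in\R$. Let $H=\frac a\ep+c$ and $\Lambda=(1-\kappa^{-2}\mathfrak e_0)_+$. As $\ep\to0_+$, the minimizers $(\psi,\Ab)$ of $\mathcal E_\ep$ satisfy
\[
\mathcal E_\ep(\psi,\Ab)=-\frac{\kappa^2}2\Lambda^2|\Omega_\ep|+\Oh(\ep^2)\quad\text{and}\quad\int_{\Omega_\ep}\big(|\psi|^2-\Lambda\big)^2dx=\Oh(\ep^2)\,.
\]
\end{thm}

Section~\ref{s2} contains the whole proof of the main results. Sections~\ref{s3} and \ref{s4} deal with the GL functional. The further statements of \cite{HK}, on multiplicity, on the structure of ground states and on the super-current, are not treated here.

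\subsection*{Notation} We write $\|\cdot\|_{r,U}$ for the norm of $L^r(U)$, and $x\wedge y=x_1y_2-x_2y_1$ for $x,y\in\R^2$. The letter $C$ stands for positive constants that depend only on $\Omega$.

\section{Proof of Theorems~\ref{thm:bound}, \ref{thm:extreme} \& \ref{thm:inter}}\label{s2}

Throughout, $\ep\in(0,\ep_*]$ and $b\geq0$. We put $S=(\R/2L\Z)\times(0,\ep)$ and $\|\cdot\|=\|\cdot\|_{2,S}$.

\subsection{Boundary coordinates}~

The change of gauge below is standard (see \cite[App.~F]{FH-b}). We carry it out because the sign matters. As $\Omega$ is simply connected, $\Fb$ differs from $\Ab_0=\frac12(-x_2,x_1)$ by a gradient. After multiplying $u$ by a function of modulus one, we may therefore replace $\Fb$ by $\Ab_0$ in \eqref{eq:lambda}.

Let $\tau=M'$, so that $\tau\wedge\nu=1$ and $\nu'=-k\tau$. Then $\partial_t\Phi=\nu$ and $\partial_s\Phi=J\tau$, where $J=1-tk(s)$. The $C^1$ function
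\[
\varphi(s,t)=\frac t2\,M(s)\wedge\nu(s)+\int_0^s\Big(\frac12M\wedge\tau-\gamma_0\Big)ds'
\]
is $2L$-periodic in $s$, because $\frac12\int_0^{2L}M\wedge\tau\,ds=|\Omega|=2L\gamma_0$. From $\Ab_0(x)\cdot y=\frac12x\wedge y$ we get $\Ab_0(\Phi)\cdot\partial_t\Phi=\partial_t\varphi$ and
\begin{equation}\label{eq:f}
\begin{aligned}
\Ab_0(\Phi)\cdot\partial_s\Phi-\partial_s\varphi&=\frac J2(M\wedge\tau-t)-\Big(\frac t2+\frac J2M\wedge\tau-\gamma_0\Big)\\
&=\gamma_0-t+\frac{t^2}2k(s)=:f(s,t)\,.
\end{aligned}
\end{equation}
The map $u\mapsto v=e^{-ib\varphi}\,u\circ\Phi$ is a bijection from $H^1(\Omega_\ep)$ onto $H^1(S)$. With $D=\partial_s-ibf$, it gives
\[
Q_b(u)=\int_S\big(J^{-1}|Dv|^2+J|\partial_tv|^2\big)\,dsdt\,,\qquad\|u\|_{2,\Omega_\ep}^2=\int_SJ|v|^2\,dsdt\,.
\]

\subsection{Reduction of the operator}~

Let $q(v)=\|Dv\|^2+\|\partial_tv\|^2$. Both $J$ and $J^{-1}$ lie between $1-K\ep$ and $(1-K\ep)^{-1}$, so
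\begin{equation}\label{eq:flat}
(1-K\ep)^2\,\frac{q(v)}{\|v\|^2}\leq\frac{Q_b(u)}{\|u\|_{2,\Omega_\ep}^2}\leq(1-K\ep)^{-2}\,\frac{q(v)}{\|v\|^2}\,.
\end{equation}
Next, let $D_0=\partial_s-ib(\gamma_0-t)$. By \eqref{eq:m} we have $\ep b\leq4\sqrt m$, and therefore
\begin{equation}\label{eq:curv}
\|(D-D_0)v\|\leq\tfrac12Kb\,\ep^2\|v\|\leq2K\ep\sqrt m\,\|v\|\,.
\end{equation}

\subsection{Analysis of the reduced operator}~

On functions of the form $w(t)e^{i\pi ns/L}$, the operator $D_0$ acts as multiplication by $iV_n(t)$, where $V_n(t)=\frac{\pi n}L-b\gamma_0+bt$. The mean square of this affine function is
\begin{equation}\label{eq:mean}
\frac1\ep\int_0^\ep V_n^2\,dt=V_n\Big(\frac\ep2\Big)^2+\frac{(\ep b)^2}{12}\geq m\,,
\end{equation}
and equality holds for some $n=n_0$, by the definition of $m$.

\begin{lem}\label{lem:1d}
For all $n\in\Z$ and $w\in H^1(I;\C)$, where $I=(0,\ep)$,
\[
\sqrt m\,\|w\|_{2,I}\leq\|V_nw\|_{2,I}+\ep\sqrt m\,\|w'\|_{2,I}\,.
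\]
\end{lem}

\begin{proof}
Let $\mu=\min_{[0,\ep]}|w|$. At every point, $|w|\leq\mu+\int_I|w'|\,dt\leq\mu+\sqrt\ep\,\|w'\|_{2,I}$. Hence $\|w\|_{2,I}\leq\sqrt\ep\,\mu+\ep\|w'\|_{2,I}$. It remains to note that $\sqrt{m\ep}\,\mu\leq\|V_nw\|_{2,I}$, by \eqref{eq:mean}.
\end{proof}

We apply the lemma to each Fourier coefficient, in the variable $s$, of $v\in H^1(S)$. The triangle inequality in $\ell^2(\Z)$ and Parseval's identity then give
\begin{equation}\label{eq:key}
\sqrt m\,\|v\|\leq\|D_0v\|+\ep\sqrt m\,\|\partial_tv\|\,.
\end{equation}

\subsection{End of the proofs}~

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By \eqref{eq:key}, \eqref{eq:curv} and the Cauchy-Schwarz inequality, every $v\in H^1(S)$ satisfies
\[
(1-2K\ep)\sqrt m\,\|v\|\leq\|Dv\|+\ep\sqrt m\,\|\partial_tv\|\leq\sqrt{1+\ep^2m}\,\sqrt{q(v)}\,.
\]
For $v_0=e^{i\pi n_0s/L}$ we have $\partial_tv_0=0$ and $\|D_0v_0\|=\sqrt m\,\|v_0\|$, so \eqref{eq:curv} gives
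\[
\sqrt{q(v_0)}\leq(1+2K\ep)\sqrt m\,\|v_0\|\leq(1-2K\ep)^{-1}\sqrt m\,\|v_0\|\,.
\]
Inserting these two estimates into \eqref{eq:flat} proves \eqref{eq:bound}, since $(1-K\ep)^2(1-2K\ep)^2\geq1-6K\ep$.
\end{proof}

As $6K\ep\leq\frac12$, it follows from \eqref{eq:bound} that $|\lambda(\ep,b)-m|\leq12K\ep m+\ep^2m^2$. In particular,
\begin{equation}\label{eq:unif}
\lambda(\ep,b)=m(\ep,b)+\Oh(\ep)\quad\text{uniformly for $\ep b$ in a bounded set.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:extreme}]
If $\ep b\geq d_0:=\sqrt{48N}$ and $\ep^2\leq\frac1{4N}$, then $m\geq4N$, and \eqref{eq:bound} yields $\lambda(\ep,b)\geq\frac12(m^{-1}+\ep^2)^{-1}\geq N$. This is (A).

If $\ep b\leq\delta_0$, then $|m-p(b\gamma_0)|\leq\frac{\delta_0^2}{12}+\frac{\pi\delta_0}{2L}$. We choose $\delta_0$ to make this at most $\frac1{2N}$, and (B) follows from \eqref{eq:unif}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inter}]
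For $b=\frac a\ep+c$, we have $\mathfrak e_0=\frac{a^2}{12}+p(b\gamma_0-\frac a2)$ and $\ep b=a+c\ep$. Since $p$ is Lipschitz, $m=\mathfrak e_0+\Oh(\ep)$. We conclude by \eqref{eq:unif}.
\end{proof}

\section{Proof of Theorems~\ref{thm:crit} and \ref{thm:min}}\label{s3}

In this section $\ep\in(0,\ep_*]$, $\|\cdot\|_r=\|\cdot\|_{r,\Omega_\ep}$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\Omega_\ep)$. Note that $|\Omega_\ep|\leq C\ep$.

\subsection{A priori estimates}~

We use the curl-div inequality (see \cite[Ch.~I, \S3]{GR} or \cite[App.~D]{FH-b}): in the bounded, simply connected $C^2$ domain $\Omega$, every $\Gb\in H^1_{\rm div}(\Omega)$ satisfies $\|\Gb\|_{H^1(\Omega)}\leq C\|\curl\Gb\|_{2,\Omega}$.

For such a field, put $g=|\Gb\circ\Phi|$. The fundamental theorem of calculus gives, for almost every $(s,t)\in S$,
\[
g(s,t)^4\leq\int_0^{\ep_*}\big(\ep_*^{-1}g^4+4g^3|\partial_tg|\big)(s,t')\,dt'\,.
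\]
We integrate over $S$ and use the embedding $H^1(\Omega)\subset L^6(\Omega)$ to obtain
\begin{equation}\label{eq:L4}
\|\Gb\|_4^4\leq C\ep\big(\|\Gb\|_{4,\Omega}^4+\|\Gb\|_{6,\Omega}^3\|\nabla\Gb\|_{2,\Omega}\big)\leq C\ep\,\|\curl\Gb\|_{2,\Omega}^4\,.
\end{equation}

The next lemma bounds the cost of replacing $\Ab$ by $\Fb$ in terms of $\|\psi\|_4^4$. This strategy comes from \cite{FH} and is also that of \cite{HK}. Here the cross term is computed exactly, so that no bound on $H$ or on $\lambda(\ep,H)$ is needed.

\begin{lem}\label{lem:apriori}
There is $C_0>0$, depending only on $\Omega$, such that every critical point $(\psi,\Ab)$ of $\mathcal E_\ep$ satisfies, with $\Pb=(\nabla-iH\Ab)\psi$,
\begin{gather}
\|\Pb\|_2^2=\kappa^2\|\psi\|_2^2-\kappa^2\|\psi\|_4^4\,,\label{eq:ap1}\\
\|\psi\|_4^4\leq\|\psi\|_2^2\leq|\Omega_\ep|\,,\label{eq:ap2}\\
\lambda(\ep,H)\|\psi\|_2^2\leq\|\Pb\|_2^2+C_0\,\ep\kappa^2\|\psi\|_4^4\,.\label{eq:ap3}
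\end{gather}
\end{lem}

\begin{proof}
Let $\Gb=H(\Ab-\Fb)$ and $h=\|\curl\Gb\|_{2,\Omega}$. The derivatives of $\mathcal E_\ep$ in the directions $(\psi,0)$ and $(0,\Ab-\Fb)$ vanish. This gives \eqref{eq:ap1} and
\begin{equation}\label{eq:h}
h^2={\rm Re}\,\langle\Pb,i\Gb\psi\rangle\,.
\end{equation}
By \eqref{eq:ap1} and H\"older's inequality, $\|\psi\|_4^4\leq\|\psi\|_2^2\leq|\Omega_\ep|^{1/2}\|\psi\|_4^2$, which implies \eqref{eq:ap2}. Together with \eqref{eq:L4}, these bounds yield
\[
\|\Pb\|_2^2\leq C\kappa^2\ep^{1/2}\|\psi\|_4^2\quad\text{and}\quad\|\Gb\psi\|_2^2\leq C\ep^{1/2}h^2\|\psi\|_4^2\leq Ch^2\,.
\]
Hence \eqref{eq:h} gives $h^4\leq\|\Pb\|_2^2\|\Gb\psi\|_2^2\leq C\ep\kappa^2h^2\|\psi\|_4^4$, that is, $h^2\leq C\ep\kappa^2\|\psi\|_4^4$. Finally, using \eqref{eq:h} once more,
\[
\lambda(\ep,H)\|\psi\|_2^2\leq Q_H(\psi)=\|\Pb+i\Gb\psi\|_2^2=\|\Pb\|_2^2+2h^2+\|\Gb\psi\|_2^2\leq\|\Pb\|_2^2+Ch^2\,,
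\]
and \eqref{eq:ap3} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}}~

Choose $\ep_0\leq\ep_*$ with $C_0\ep_0<1$. By \eqref{eq:ap1} and \eqref{eq:ap3}, every critical point satisfies
\[
(1-C_0\ep)\,\kappa^2\|\psi\|_4^4\leq\big(\kappa^2-\lambda(\ep,H)\big)\|\psi\|_2^2\,.
\]
If $\psi\not\equiv0$, this forces $\lambda(\ep,H)<\kappa^2$.

The converse is classical. If $\lambda(\ep,H)<\kappa^2$ and $u$ is a corresponding eigenfunction, then $\mathcal E_\ep(ru,\Fb)<0$ for small $r>0$. A minimizer of $\mathcal E_\ep$ exists by the direct method, and it is non-trivial because $\mathcal E_\ep(0,\cdot)\geq0$.\qed

\subsection{Proof of Theorem~\ref{thm:min}}~

We complete the square, as in \cite{HK}. Let $u_0\in H^1(\Omega_\ep)$ correspond, in the gauge $\Fb$, to the trial state $v_0$ of Section~\ref{s2} with $b=H$. Then $|u_0|=1$ and
\[
Q_H(u_0)\leq\frac{m(\ep,H)}{1-6K\ep}\,|\Omega_\ep|=\mathfrak e_0|\Omega_\ep|+\Oh(\ep^2)\,.
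\]
Since $\Lambda(\mathfrak e_0-\kappa^2)=-\kappa^2\Lambda^2$, a minimizer $(\psi,\Ab)$ satisfies
\[
\mathcal E_\ep(\psi,\Ab)\leq\mathcal E_\ep(\sqrt\Lambda\,u_0,\Fb)\leq-\frac{\kappa^2}2\Lambda^2|\Omega_\ep|+\Oh(\ep^2)\,.
\]
On the other hand, \eqref{eq:ap2}, \eqref{eq:ap3} and Theorem~\ref{thm:inter} give $\|\Pb\|_2^2\geq\mathfrak e_0\|\psi\|_2^2-\Oh(\ep^2)$. As $\mathfrak e_0-\kappa^2\geq-\kappa^2\Lambda$, we deduce
\[
\mathcal E_\ep(\psi,\Ab)\geq\frac{\kappa^2}2\int_{\Omega_\ep}\big(|\psi|^2-\Lambda\big)^2dx-\frac{\kappa^2}2\Lambda^2|\Omega_\ep|-\Oh(\ep^2)\,.
\]
Comparing the two bounds proves both assertions.\qed

\section{Strong diamagnetism and the critical field -- Applications}\label{s4}

Fix $\kappa>0$. For $\ep\leq\gamma_0$, the second term of $m(\ep,b)$ in \eqref{eq:m} is periodic in $b$, with period
\[
T=\frac{\pi}{L(\gamma_0-\ep/2)}=\Oh(1)\,.
\]
This term vanishes on $T\Z$ and equals $\frac{\pi^2}{4L^2}$ on $T(\Z+\frac12)$.

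\subsection{Breakdown of superconductivity}~

Let $H_c(\ep)$ be the supremum of the fields $H$ for which $\mathcal E_\ep$ has a non-trivial critical point. The next statement sharpens the upper bound in \cite[Sec.~4.3]{HK}.

\begin{prop}
As $\ep\to0_+$, we have $H_c(\ep)=2\sqrt3\,\kappa\,\ep^{-1}+\Oh(1)$.
\end{prop}

\begin{proof}
Let $a=2\sqrt3\,\kappa$, and fix $R>0$ such that $\eta:=\frac{aR}6-6K\kappa^2>0$. If $H\geq\frac a\ep+R$, then $m(\ep,H)\geq\kappa^2+\frac{aR}6\ep$. The left side of \eqref{eq:bound} increases with $m$, so $\lambda(\ep,H)\geq\kappa^2+\eta\ep-\Oh(\ep^2)$, uniformly in such $H$.

Next, take $H\in T\Z$ in the interval $[\frac a\ep-R-T,\frac a\ep-R]$. For small $\ep$ we have $H>0$ and $m(\ep,H)\leq\frac1{12}(a-R\ep)^2$, so $\lambda(\ep,H)\leq\kappa^2-\eta\ep+\Oh(\ep^2)$. Theorem~\ref{thm:crit} now gives $|H_c(\ep)-\frac a\ep|\leq R+T$ for small $\ep$.
\end{proof}

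\subsection{Lack of strong diamagnetism and Little-Parks oscillations}~

Counterexamples to monotonicity are constructed in \cite[Sec.~4.4]{HK} along a sequence of thicknesses. In view of \eqref{eq:unif}, the same construction works for every small thickness.

\begin{prop}
For every sufficiently small $\ep$, there are fields $H_0<H_1<H_2$ of order $\ep^{-1}$ such that
\[
\max\big(\lambda(\ep,H_0),\lambda(\ep,H_2)\big)<\kappa^2<\lambda(\ep,H_1)\,.
\]
In particular, $\lambda(\ep,\cdot)$ is not monotone. The minimizers of $\mathcal E_\ep$ are non-trivial for $H=H_0$ and $H=H_2$, while all critical points are trivial for $H=H_1$.
\end{prop}

\begin{proof}
Fix $a>0$ with $0<\kappa^2-\frac{a^2}{12}<\frac{\pi^2}{4L^2}$, and set $H_j=\big(\lfloor\frac a{\ep T}\rfloor+\frac j2\big)T$ for $j=0,1,2$. Then $\ep H_j=a+\Oh(\ep)$. By \eqref{eq:unif}, $\lambda(\ep,H_j)$ tends to $\frac{a^2}{12}$ for $j=0,2$, and to $\frac{a^2}{12}+\frac{\pi^2}{4L^2}$ for $j=1$. The last assertion follows from Theorem~\ref{thm:crit} and its proof.
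\end{proof}

\end{document}
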